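\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{clai}{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vep}{\varepsilon}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\cof}{\mathrm{cof}}

\title[Compactness in measure and AMUC]{Compactness in measure implies asymptotic midpoint uniform convexity: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46B20}
\keywords{asymptotic midpoint uniform convexity, convergence in measure, subspaces of $L_1$, Daugavet Property}

\begin{document}

\begin{abstract}
Baudier proved that a closed subspace of $L_1$ is asymptotically midpoint uniformly convex as soon as its unit ball is relatively compact in measure. This note derives the theorem in a few lines from the definition, with the optimal lower bound $t/2$ for the modulus. Two directions that violate the required estimate and are close in measure must be at norm distance less than one. Finitely many linear conditions therefore exclude all such directions. The proof needs neither the reformulation by spiders nor the truncations on which the earlier proofs rest.
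\end{abstract}
\maketitle

\textbf{AI Disclosure:} This note and its proof were produced by Claude, an AI model made by Anthropic. They have not been checked by a human reader.

\section{Introduction}

For a Banach space $X$, write $B_X$ for its closed unit ball, $S_X$ for its unit sphere, and $\cof(X)$ for the family of its closed subspaces of finite codimension. Following Dilworth, Kutzarova, Randrianarivony, Revalski and Zhivkov \cite{Detal}, one calls $X$ \emph{asymptotically midpoint uniformly convex} when the modulus
\[
 \tilde\delta_X(t):=\inf_{x\in S_X}\ \sup_{Z\in\cof(X)}\ \inf_{y\in S_Z}
 \bigl(\max\{\norm{x+ty},\norm{x-ty}\}-1\bigr)
\]
is positive for all $t>0$ (with $\inf\emptyset=\infty$). Replacing the maximum by the mean of the two norms defines the \emph{averaged modulus} $\hat\delta_X\le\tilde\delta_X$. Replacing it by $\norm{x+ty}$ alone defines the stronger property of \emph{asymptotic uniform convexity}.

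It was asked in \cite{Detal} whether the two properties coincide up to renorming. Baudier \cite{Baudier} showed that they do not. He proved that a closed subspace of $L_1$ with a unit ball that is relatively compact in measure is asymptotically midpoint uniformly convex. He then applied this to a space $X_{\mathsf{KW}}$ built by Kadets and Werner \cite{KW}, after Bourgain and Rosenthal \cite{BR}. This closed subspace of real $L_1$ satisfies the compactness assumption and has the Daugavet Property. By a result of Shvydkoy \cite{Shvydkoy}, the latter forces all nonempty relatively weakly open subsets of the unit ball to have diameter $2$. This rules out the Point of Continuity Property, an isomorphic property shared by all asymptotically uniformly convex spaces (see \cite[Section 1]{Baudier}).

Two approaches to Baudier's theorem precede this note. The original one goes through a theorem of Basset, Lancien and Proch\'azka \cite[Proposition 6.16]{BLP}, which characterizes asymptotic midpoint uniform convexity by \emph{spiders}, that is, pairs of separated sequences with a common midpoint. One extracts almost everywhere limits of both sequences, passes to a further subsequence, and bounds the norms of the limits with Fatou's lemma and the Br\'ezis--Lieb lemma \cite{BrezisLieb}.

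The second approach, which is the closest to the present one, appears in a preprint of OpenAI \cite[Section 2]{OAI1}. There the averaged increment is rewritten as $\int(t|y|-|x|)_+$, the functions in the unit ball are truncated at height $|x|/t$, and the set of truncations is shown to be relatively norm compact. The mass lost in truncation is then estimated in two ways: with the sign functionals of a finite net of truncations, or with an inductively constructed separated sequence. Both give $\hat\delta_Y(t)\ge t/2$ for the subspace $Y$ in question.

Thus neither the theorem nor the bound $t/2$ is new, and the contribution of this note is the simpler proof given in the next section. A finite net is taken in the set of offending directions itself, for the metric of convergence in measure, so that its existence is immediate from the hypothesis. One use of dominated convergence and the triangle inequality do the rest. There is no reformulation of the property, no construction of sequences or limit functions, no truncation, and no norm compactness to establish.

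\section{Asymptotic midpoint uniform convexity from a finite net in measure}

Let $L_1=L_1(\mu)$, where $\mu$ is a probability measure and the scalars are real or complex. Convergence in measure is given by the translation invariant metric
\[
 d(f,g):=\int\min\{1,|f-g|\}\,d\mu .
\]

\begin{theo}\label{thm:main}
If $Y$ is a closed subspace of $L_1$ and $B_Y$ is relatively compact in measure, then $\tilde\delta_Y(t)\ge t/2$ for all $t>0$. In particular, $Y$ is asymptotically midpoint uniformly convex.
\end{theo}

Combined with the properties of $X_{\mathsf{KW}}$ recalled above, this gives the counterexample of \cite{Baudier}.

\begin{coro}[Baudier]
Although $X_{\mathsf{KW}}$ is asymptotically midpoint uniformly convex, it has neither the Point of Continuity Property nor an asymptotically uniformly convex renorming.
\end{coro}

The idea is to compare two directions $y$ and $z$ through the identity
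\[
 (x+ty)+(x-tz)=2x+t(y-z).
\]
The individual tools are familiar. Passing to a difference is the usual symmetrization device, applied to independent copies in \cite[Section 4]{OAI2} to estimate midpoint moduli of other spaces. Inequality \eqref{eq:add} is the elementary $L_1$ case of the Br\'ezis--Lieb lemma, also used in \cite{Baudier}, and its proof is included. Finite coverings of sets like the set $A$ below go back to the lenses of \cite{Detal}. Intersecting the kernels of functionals that norm a finite net is standard, and is also done in \cite{OAI1}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x\in S_Y$ and $0<\vep<t$. It suffices to find $Z\in\cof(Y)$ disjoint from
\[
 A:=\Bigl\{y\in S_Y:\ \max\{\norm{x+ty}_1,\norm{x-ty}_1\}\le 1+\frac{t-\vep}{2}\Bigr\}.
\]

\begin{clai}\label{claim}
There is $\eta>0$ such that $\norm{y-z}_1<1$ whenever $y,z\in A$ and $d(y,z)<\eta$.
\end{clai}

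Indeed, as $h\in L_1$ tends to $0$ in measure, the function $|2x+th|-|th|$ tends to $2|x|$ in measure, and its absolute value is at most $2|x|$. By dominated convergence its integral tends to $2$. Hence there is $\eta>0$ such that
\begin{equation}\label{eq:add}
 \norm{2x+th}_1>2+t\norm{h}_1-\vep\qquad\text{for all $h\in L_1$ with } d(h,0)<\eta .
\end{equation}
If $y,z\in A$ and $d(y,z)<\eta$, taking $h=y-z$ gives
\begin{equation}\label{eq:key}
 2+t\norm{y-z}_1-\vep<\norm{2x+t(y-z)}_1\le\norm{x+ty}_1+\norm{x-tz}_1\le 2+t-\vep,
\end{equation}
which proves the claim.

\smallskip
As a subset of $B_Y$, the set $A$ is totally bounded for $d$. Choose $z_1,\dots,z_m\in A$ whose open $d$-balls of radius $\eta$ cover $A$, and norm-one functionals $z_i^*\in Y^*$ with $z_i^*(z_i)=1$. By Claim \ref{claim}, every $y\in A$ satisfies $\norm{y-z_i}_1<1$ for some $i$, and then $z_i^*(y)\ne0$. Therefore $Z:=\{y\in Y: z_i^*(y)=0\text{ for all }i\}$ is disjoint from $A$.
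\end{proof}

The same proof recovers the bound $\hat\delta_Y(t)\ge t/2$ of \cite{OAI1}. Define $A$ with the mean in place of the maximum. For $y,z\in A$, the numbers $\norm{x+ty}_1+\norm{x-tz}_1$ and $\norm{x+tz}_1+\norm{x-ty}_1$ add up to at most $2(2+t-\vep)$. Thus \eqref{eq:key} still holds, after exchanging $y$ and $z$ if necessary, and nothing else changes.

Finally, the bound in Theorem \ref{thm:main} cannot be improved for $0<t\le2$. Put $X=X_{\mathsf{KW}}$. The main theorem of \cite{OAI1} gives $\hat\delta_X(t)=t/2$ in this range. The space $Y=X\oplus_1X$, realized on two disjoint copies of the probability space, satisfies the assumption of Theorem \ref{thm:main}. For $x,y\in S_X$ and either choice of sign,
\[
 \bigl\|\tfrac12(x,x)\pm\tfrac t2(y,-y)\bigr\|_Y=\tfrac12\bigl(\norm{x+ty}_1+\norm{x-ty}_1\bigr).
\]
Since $\{y\in X:(y,-y)\in Z\}\in\cof(X)$ for every $Z\in\cof(Y)$, it follows that $\tilde\delta_Y(t)\le\hat\delta_X(t)=t/2$.

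\end{document}
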